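\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\spec}{\sigma}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}

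\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Analyticity under domination with a constant]{Analyticity of real and positive semigroups under domination with a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let $S$ and $T$ be $C_0$-semigroups on a Banach lattice with $\modulus{S(t)x} \le C\,T(t)\modulus{x}$.
	We show that analyticity and bounded analyticity pass from $T$ to $S$ if $S$ is positive and $C$ is arbitrary, or if $S$ is real and $C<2$.
	The number $2$ is optimal. This answers two questions of Gl\"uck.

	For positive semigroups we also characterize analyticity by maximal inequalities, and we prove a resolvent estimate which, for contractive $S$, has the optimal order in $C$.
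	It follows that Gaussian upper bounds alone force a positive semigroup to be analytic, and that the maximal theorem of Stein and Le~Merdy--Xu has a converse.
\end{abstract}

\maketitle

Gl\"uck \cite{Glueck} solved a problem of Arendt by proving that a $C_0$-semigroup $S$ is analytic whenever $0 \le S(t) \le T(t)$ for an analytic semigroup $T$.
He left open whether $S$ may be merely \emph{real}, meaning that it preserves the real part of the lattice, and whether boundedness on some sector passes from $T$ to $S$.
Our main result answers both questions and determines the constants $C$ for which $T(t)$ can be replaced by $C\,T(t)$.

\begin{theorem}
	\label{thm:dom}
	Let $S,T$ be $C_0$-semigroups on a complex Banach lattice $E$, let $C \ge 1$, and suppose that
	\begin{align}
		\label{eq:dom}
		\modulus{S(t)x} \le C\,T(t)\modulus{x} \qquad \text{for all } t \ge 0 \text{ and } x \in E.
	\end{align}
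	Assume one of the following conditions:
	\begin{enumerate}[label=\upshape(\alph*)]
		\item $S$ is positive.
		\item $S$ is real and $C < 2$.
	\end{enumerate}
	Then analyticity of $T$ implies analyticity of $S$, and bounded analyticity of $T$ implies bounded analyticity of $S$.
\end{theorem}

For real $S$ the conclusion fails at $C=2$ (Example~\ref{exas:hyp}\ref{exas:hyp:two}), and for non-real $S$ it already fails at $C=1$ \cite[Remark~6]{Glueck}.

In the positive case the majorant need not be a semigroup.
In fact, analyticity of a positive semigroup is equivalent to a condition on its size alone:

\begin{theorem}
	\label{thm:char}
	The following are equivalent for a positive $C_0$-semigroup $S$ on a complex Banach lattice $E$:
	\begin{enumerate}[label=\upshape(\roman*)]
		\item $S$ is bounded analytic.

		\item There is a $C^1$-function $K: (0,\infty) \to \calL(E)$ such that $S(t) \le K(t)$ for all $t>0$ and $\sup_{t>0} \big(\norm{K(t)} + t\norm{K'(t)}\big) < \infty$.

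		\item There is $D \ge 1$ such that
		\begin{align*}
			\Big\lVert \sup_{k} S(t_k) f \Big\rVert \le D \norm{f}
			\qquad \text{and} \qquad
			\Big\lVert \sup_{k} S(t_k)^* f^* \Big\rVert \le D \norm{f^*}
		\end{align*}
		for all $t>0$, all $t_1,\dots,t_n \in [t,2t]$, all $f \in E_+$ and all $f^* \in E^*_+$.
	\end{enumerate}
	If $E$ satisfies a lower $q$-estimate for some $q<\infty$, for instance if $E = L^p$ with $1 \le p < \infty$, then the second inequality in {\upshape(iii)} can be omitted.

	All this remains true if ``bounded'' is deleted from {\upshape(i)}, and {\upshape(ii)} and {\upshape(iii)} are only required for $t$ in some interval $(0,t_0]$.
\end{theorem}

One more derivative of $K$ gives an explicit estimate:

\begin{theorem}
	\label{thm:quant}
	Let $A$ generate a positive $C_0$-semigroup $S$ on a complex Banach lattice $E$, and let $K: (0,\infty) \to \calL(E)$ be a $C^2$-function. Suppose that
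	\begin{align*}
		\norm{S(t)} \le M, \qquad S(t) \le K(t), \qquad t^j \lVert K^{(j)}(t) \rVert \le L \quad (j=0,1,2)
	\end{align*}
	for all $t>0$. Then $\norm{s\,\Res(\iu s,A)} \le 6200\, M^3 L^2$ for all $s \in \bbR \setminus \{0\}$.
\end{theorem}

This applies to $K = C\,T$ for bounded analytic $T$.
For contractive $S$ it gives an angle of analyticity of order at least $C^{-2}$, and this order is optimal (Example~\ref{exas:angle}\ref{exas:angle:square}).
No lower bound depending only on the angle of $T$ exists, even for $C=1$ (Example~\ref{exas:angle}\ref{exas:angle:none}).

Besides \cite{Glueck}, the closest work is that of Borichev, Gomilko and Tomilov \cite[Section~9]{BGT}, who proved that the Ritt property passes from $T$ to $S$ if $0 \le S \le T$.
Corollary~\ref{cor:ritt} extends their result.
They also record a version of Kato's criterion \cite{Kato} for bounded analyticity \cite[Section~2]{BGT}.
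With this version, Gl\"uck's argument already covers bounded analyticity when $0 \le S(t) \le T(t)$.
The substance of Theorem~\ref{thm:dom} is therefore the constant $C$ and case~(b).

We refer to \cite{Schaefer} for Banach lattices and to \cite{ABHN, EngelNagel} for semigroups.
All spaces are non-zero, $\Res(\lambda,A) := (\lambda - A)^{-1}$, and $\bbD$ is the open unit disc.
Derivatives of operator-valued functions are taken in the operator norm.
A semigroup is \emph{bounded analytic} if it has a bounded analytic extension to some sector.
In this case $t^j \lVert S^{(j)}(t) \rVert$ is bounded for each $j$.
A \emph{lower $q$-estimate} is an inequality $(\sum_k \norm{f_k}^q)^{1/q} \le c \norm{\sum_k f_k}$ for all finite disjoint families in $E$.

Theorem~\ref{thm:dom} is proved after Lemma~\ref{lem:peripheral}, and Theorems~\ref{thm:char} and~\ref{thm:quant} are proved after Lemma~\ref{lem:bumps}.
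Applications and examples follow.
The proofs draw on two known results.
The first is the resolvent criterion for analyticity; see \cite[Section~3.7]{ABHN} and \cite[Theorem~II.4.6]{EngelNagel}.

\begin{proposition}
	\label{prop:resolvent}
	Let $A$ generate a bounded $C_0$-semigroup $S$ on a complex Banach space.
	Then $S$ is bounded analytic if and only if there is $N>0$ such that
	\begin{align}
		\label{eq:resolvent}
		\modulus{s} \norm{x} \le N \norm{(\iu s - A)x} \qquad \text{for all } x \in \dom(A)
	\end{align}
	and all real $s \neq 0$. In this case the angle of bounded analyticity is at least $\arctan(1/N)$.
	The semigroup is analytic if and only if \eqref{eq:resolvent} holds for some $N$ and all sufficiently large $\modulus{s}$.
\end{proposition}

Spectral values of $A$ on $\iu\bbR$ are boundary points of $\spec(A)$ and hence approximate eigenvalues.
So \eqref{eq:resolvent} is the same as the usual condition $\norm{s\,\Res(\iu s,A)} \le N$.
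For real semigroups it suffices, by complex conjugation, to consider $s>0$.

The second result is due to Lotz \cite{Lotz}; see also \cite[Theorem~V.4.9]{Schaefer}.

\begin{proposition}[Lotz]
	\label{prop:lotz}
	If $S$ is a positive power bounded operator on a complex Banach lattice and $\lambda \in \spec(S)$ has modulus $1$, then $\lambda^k \in \spec(S)$ for all $k \in \bbZ$.
\end{proposition}

Gl\"uck's proof rests on a theorem of R\"abiger and Wolff \cite{RaebigerWolff}, recently extended by Dobrick \cite{Dobrick}:
if $0 \le S \le T$ and $T$ is power bounded, then every unimodular spectral value of $S$ belongs to $\spec(T)$.
This inclusion is false in our setting.
For a cyclic permutation matrix $S$ of order $k$ and the averaging projection $T$ on $\bbC^k$ we have $0 \le S^n \le k\,T^n$ for all $n \ge 1$, although $\spec(S)$ contains all $k$-th roots of unity.

However, Kato's criterion needs only one resolvent point on the unit circle.
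So it is enough to show that there are few unimodular spectral values, and we do this by estimating a trace.

\begin{lemma}
	\label{lem:peripheral}
	Let $T$ be a positive power bounded operator on a complex Banach lattice $E$ with $\norm{T^{n+1} - T^n} \to 0$.
	Let $C \ge 1$ and let $S$ be a real operator with $\modulus{S^n x} \le C\,T^n \modulus{x}$ for all $n \ge 1$ and $x \in E$.
	Let $\lambda \in \spec(S)$ have modulus $1$.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item If $S$ is positive, then $\lambda$ is a root of unity of order at most $C$.
		\item If $C<2$, then $\lambda \in \{-1,1\}$.
	\end{enumerate}
\end{lemma}

The passage to eigenvectors and principal ideals in the proof is a standard technique that goes back to \cite{Lotz}.
The limit operators in Step~2 are modelled on the Jacobs--de~Leeuw--Glicksberg theory.

\begin{proof}[Proof of Lemma~\ref{lem:peripheral}]
	\emph{Step 1: An eigenvector.}
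	For a real operator $R$ and a positive operator $V$, the inequality $\modulus{Rx} \le V\modulus{x}$ holds for all $x$ if and only if $-V \le R \le V$.
	This follows from $\modulus{x} = \sup_\varphi \re(e^{\iu\varphi}x)$.
	Hence all hypotheses pass to the operators induced on $\ell^\infty(E)/c_0(E)$, and then to their biadjoints.
	As $S$ is power bounded, $\lambda$ is an approximate eigenvalue of $S$, so it becomes an eigenvalue in this process.
	We may thus assume that $E$ is a dual Banach lattice, that $S$ and $T$ are weak${}^*$-continuous, and that $Sx = \lambda x$ for some $x \neq 0$.

	\emph{Step 2: Limit operators.}
	A subsequence of $(\lambda^n)$ converges to $\lambda$, so there is a free ultrafilter $\calU$ on $\bbN$ with $\lim_{\calU} \lambda^n = \lambda$.
	For $f \in E$ define the weak${}^*$-limits
	\begin{align*}
		Qf := \lim_{n \to \calU} T^n f
		\qquad \text{and} \qquad
		Rf := \lim_{n \to \calU} S^n f.
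	\end{align*}
	Then $Q$ is positive and $TQ = Q$, since $\norm{T^{n+1}-T^n} \to 0$. Consequently $Q^2 = Q$.
	The operator $R$ is real, it is positive if $S$ is, and $Rx = \lambda x$.
	We claim that
	\begin{align*}
		-CQ \le S^k R^j \le CQ \qquad \text{for all } k \ge 0 \text{ and } j \ge 1.
	\end{align*}
	For $j=1$, pass to the limit along $\calU$ in $-CT^{k+n} \le S^{k+n} \le CT^{k+n}$ and use $T^kQ = Q$.
	The step from $j$ to $j+1$ follows from $S^k R^{j+1} f = \lim_{\calU} S^{k+n} R^j f$.
	In particular,
	\begin{align}
		\label{eq:RQ}
		\modulus{R^j f} \le C\,Q\modulus{f} \qquad \text{for all } j \ge 1 \text{ and } f \in E.
	\end{align}

	\emph{Step 3: Reduction to $Q$ of rank one.}
	Put $u := Q\modulus{x}$. Then $Qu = u$ and $\modulus{x} = \modulus{Rx} \le Cu$.
	So the principal ideal $E_u$ contains $x$, and it is invariant under $Q$ and $R$.
	We identify it with a space $\mathrm{C}(\Omega)$, with $\Omega$ compact, in such a way that $u = \one$.
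	The $Q$-invariant Radon probability measures on $\Omega$ form a weak${}^*$-compact convex set.
	It is non-empty because it contains $Q^*\delta_\omega$ for each $\omega \in \Omega$.
	Let $\nu$ be an extreme point of this set.

	Since $\modulus{Qf}^2 \le Q\modulus{f}^2$, the operator $Q$ induces a contractive, hence orthogonal, projection on $L^2(\nu)$.
	Let $f \in \mathrm{C}(\Omega)$ with $0 \le f \le \one$ and put $g := Qf$.
	Then $\int (Q\phi) g \dx\nu = \int \phi g \dx\nu$ for all $\phi \in \mathrm{C}(\Omega)$.
	So $g\nu$ and $(\one-g)\nu$ are invariant positive measures with sum $\nu$, and extremality shows that $g$ is constant $\nu$-almost everywhere.
	Therefore $Qf = (\int f \dx\nu) \one$ in $L^2(\nu)$ for all $f \in \mathrm{C}(\Omega)$.

	By \eqref{eq:RQ}, $R$ induces a real operator $\tilde R$ on $L^2(\nu)$ with
	\begin{align}
		\label{eq:L1Linfty}
		\lVert \tilde R^j f \rVert_{L^\infty(\nu)} \le C \norm{f}_{L^1(\nu)}
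		\qquad \text{for all } j \ge 1 \text{ and } f \in L^2(\nu).
	\end{align}
	We have $\int \modulus{x} \dx\nu = \int Q\modulus{x} \dx\nu = 1$, so $x$ is non-zero in $L^2(\nu)$.
	Thus $\lambda$ is an eigenvalue of $\tilde R$.

	\emph{Step 4: The trace.}
	By \eqref{eq:L1Linfty}, $\tilde R$ is a power bounded Hilbert--Schmidt operator.
	So it has finitely many unimodular spectral values, and they are semisimple eigenvalues.
	Let $\Pi$ be the corresponding spectral projection, which has finite rank.
	Choose $j_k \to \infty$ such that $\zeta^{j_k} \to 1$ for each of these eigenvalues $\zeta$.
	Then $\tilde R^{j_k} \to \Pi$ in norm, so $\Pi$ also satisfies the estimate \eqref{eq:L1Linfty}.

	Let $\mathbb{E}_{\mathcal{B}}$ be the conditional expectation associated with a finite Borel partition $\mathcal{B}$ of $\Omega$.
	Summing over the sets $B \in \mathcal{B}$ of positive measure, we get
	\begin{align*}
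		\modulus{\tr(\mathbb{E}_{\mathcal{B}}\Pi)}
		= \Big\lvert \sum_{B} \frac{\langle \Pi \one_B, \one_B \rangle}{\nu(B)} \Big\rvert
		\le \sum_{B} C\nu(B) = C.
	\end{align*}
	Under refinement, $\mathbb{E}_{\mathcal{B}}$ converges strongly to the identity.
	Hence $\operatorname{rank} \Pi = \tr \Pi \le C$, and $\tilde R$ has at most $C$ unimodular spectral values.
	They include $\lambda$ and $\overline{\lambda}$, which proves~(b).
	If $S$ is positive, then they include all powers of $\lambda$ by Proposition~\ref{prop:lotz}, which proves~(a).
\end{proof}

As in \cite{Glueck}, we apply this to multiplication operators on a space of vector-valued functions.

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
	Multiplying $S(t)$ and $T(t)$ by $e^{-\omega t}$ preserves the hypotheses, and for large $\omega$ it makes an analytic semigroup bounded analytic.
	So it suffices to prove the second assertion.
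	Let $T$ be bounded analytic. By \eqref{eq:dom}, $T$ is positive and $M := \sup_t \norm{S(t)}$ is finite.

	On the Banach lattice $\ell^\infty((0,\infty);E)$ put
	\begin{align*}
		(\hat S f)(t) := S(t)f(t) \qquad \text{and} \qquad (\hat T f)(t) := T(t)f(t).
	\end{align*}
	Then $\modulus{\hat S^n f} \le C\,\hat T^n \modulus{f}$, the operator $\hat T$ is power bounded, and
	\begin{align*}
		\lVert \hat T^{n+1} - \hat T^n \rVert
		= \sup_{t>0} \norm{T((n+1)t) - T(nt)}
		\le \frac{1}{n} \sup_{t>0} t\norm{T'(t)}.
	\end{align*}
	The number $e^{\iu}$ is not a root of unity, so Lemma~\ref{lem:peripheral} gives $e^{\iu} \notin \spec(\hat S)$ in both cases (a) and (b).
	Testing with functions supported in one point, we find $N>0$ such that $\norm{x} \le N \norm{(e^{\iu} - S(t))x}$ for all $t>0$ and $x \in E$.

	We finish with Kato's argument. If $A$ is the generator of $S$, $s>0$ and $x \in \dom(A)$, then
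	\begin{align*}
		\big(e^{\iu} - S(1/s)\big)x = \int_0^{1/s} e^{\iu(1-sr)} S(r) (\iu s - A)x \dx r.
	\end{align*}
	Thus $s\norm{x} \le NM \norm{(\iu s - A)x}$, and Proposition~\ref{prop:resolvent} applies.
\end{proof}

This proof gives no constants, and it uses the semigroup law for the majorant.
Theorems~\ref{thm:char} and~\ref{thm:quant} require another idea.
Suppose for a moment that $S$ is a Markov semigroup and that $Ax = \iu x$ for a function $x$ with $\modulus{x} = \one$.
Then the functions $(\re(e^{\iu\varphi}x) - \cos\delta)^+$ are narrow bumps which $S$ moves around a circle, and such a motion is incompatible with maximal inequalities.

In general $x$ is only an approximate eigenvector, and nothing plays the role of $\one$.
We replace the constant $\cos\delta$ by a penalized version of the least excessive majorant of $\modulus{x}$, a device known from potential theory and optimal stopping.

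\begin{lemma}
	\label{lem:bumps}
	Let $A$ generate a positive $C_0$-semigroup $S$ on a complex Banach lattice $E$ with $\norm{S(t)} \le M$ for all $t \ge 0$.
	Let $\tau > 0$ and $\delta, \varepsilon \in (0,1]$, and suppose that a non-zero vector $x \in \dom(A)$ satisfies
	\begin{align}
		\label{eq:approx}
		\norm{(\iu - A)x} \le \frac{\varepsilon\delta^2}{18\,\tau M^3} \norm{x}.
	\end{align}
	Then there are $z,h \in E_+$ with $z \neq 0$ and $\norm{h} \le \varepsilon\norm{z}$, and a continuous $2\pi$-periodic function $y: \bbR \to [0,z]$, with the following properties:
	\begin{enumerate}[label=\upshape(\alph*)]
		\item\label{lem:bumps:move}
		$y(\varphi + t) \le S(t) y(\varphi) + h$ for all $\varphi \in \bbR$ and $t \in [0,\tau]$.

		\item\label{lem:bumps:sup}
		$\sup_{1 \le k \le n} y(2\pi k/n) \to z$ in norm as $n \to \infty$.

		\item\label{lem:bumps:thin}
		$\int_0^{2\pi} y(\varphi) \dx\varphi \le 2\delta z$, and $y(\varphi) \wedge y(\psi) = 0$ if $\dist(\varphi - \psi, 2\pi\bbZ) \ge 2\delta$.
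	\end{enumerate}
\end{lemma}

\begin{proof}
	Put
	\begin{align*}
		g := (\iu - A)x, \qquad \theta := 1 - \cos\delta, \qquad \mu := \frac{\varepsilon}{2\tau M}, \qquad P := \mu\,\Res(\mu,A).
	\end{align*}
	Then $\delta^2/3 \le \theta < 1$, the operator $P$ is positive, and $\norm{P^n} \le M$ for all $n$.
	We also use repeatedly that $\norm{S(r)\Res(\zeta,A)} \le M/\re\zeta$ for $r \ge 0$ and $\re\zeta > 0$.

	\emph{Step 1: The threshold $u$.}
	The map $\Phi: E_+ \to E_+$ given by $\Phi(f) := (1-\theta) P(\modulus{x} \vee f)$ satisfies
	\begin{align*}
		\modulus{\Phi^n(f_1) - \Phi^n(f_2)} \le (1-\theta)^n P^n \modulus{f_1 - f_2}.
	\end{align*}
	So some iterate of $\Phi$ is a strict contraction, and $\Phi$ has a fixed point $u \in E_+ \cap \dom(A)$.
	Put $v := (\modulus{x} - u)^+$.
	As $\modulus{x} \vee u = u + v$, the fixed point equation becomes
	\begin{align*}
		(\theta\mu - A)u = (1-\theta)\mu\, v.
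	\end{align*}
	It follows that
	\begin{align}
		\label{eq:u}
		Au \le \theta\mu\, u
		\qquad \text{and} \qquad
		\norm{S(r)u} \le \frac{(1-\theta)M}{\theta} \norm{v} \quad \text{for all } r \ge 0.
	\end{align}
	In particular $\norm{x} \le \norm{u} + \norm{v} \le M\norm{v}/\theta$.
	Hence $v \neq 0$, and \eqref{eq:approx} yields
	\begin{align}
		\label{eq:g}
		\norm{g} \le \frac{\varepsilon}{6\,\tau M^2} \norm{v}.
	\end{align}

	\emph{Step 2: The bumps.}
	Define
	\begin{align*}
		w := \mu\,\Res(\mu + \iu, A)x, \qquad
		z := (\modulus{w} - u)^+, \qquad
		y(\varphi) := \big(\re(e^{\iu\varphi}w) - u\big)^+.
	\end{align*}
	We have $x - w = \Res(\mu+\iu,A)g$.
	So \eqref{eq:g} gives $\norm{z - v} \le \norm{w - x} \le M\norm{g}/\mu \le \norm{v}/3$, and therefore $\norm{z} \ge \frac23 \norm{v} > 0$.

	The Laplace representation of the resolvent shows that $\modulus{w} \le P\modulus{x} \le u/\cos\delta$.
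	Identify $E_u$ with a space $\mathrm{C}(\Omega)$ such that $u = \one$.
	For fixed $\omega \in \Omega$, the function $\varphi \mapsto y(\varphi)(\omega)$ is bounded by $z(\omega)$, and it vanishes unless $\cos(\varphi + \arg w(\omega)) > \cos\delta$.
	Modulo $2\pi$, the last condition describes an open interval of length $2\delta$. This proves~\ref{lem:bumps:thin}.
	The same representation gives
	\begin{align*}
		0 \le z - \sup_{1 \le k \le n} y(2\pi k/n) \le \big(1 - \cos(\pi/n)\big)\modulus{w},
	\end{align*}
	which proves~\ref{lem:bumps:sup}.

	\emph{Step 3: The motion.}
	Put
	\begin{align*}
		h_1 := \theta\mu \int_0^\tau S(r)u \dx r
		\qquad \text{and} \qquad
		h_2 := \int_0^\tau \modulus{S(r)(\iu - A)w} \dx r.
	\end{align*}
	For $t \in [0,\tau]$ we have $S(t)u \le u + h_1$ by \eqref{eq:u}.
	We also have $\modulus{e^{\iu t}w - S(t)w} \le h_2$, because
	$e^{\iu t}w - S(t)w = \int_0^t e^{\iu(t-r)} S(r)(\iu - A)w \dx r$.
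	With $h := h_1 + h_2$ we obtain
	\begin{align*}
		\re(e^{\iu(\varphi+t)}w) - u
		\le S(t)\big(\re(e^{\iu\varphi}w) - u\big) + h
		\le S(t)y(\varphi) + h.
	\end{align*}
	The right hand side is positive, so \ref{lem:bumps:move} follows.

	Finally, \eqref{eq:u} gives $\norm{h_1} \le \mu\tau M\norm{v} = \varepsilon\norm{v}/2$.
	From $(\iu - A)w = \mu\,\Res(\mu+\iu,A)g$ and \eqref{eq:g} we get $\norm{h_2} \le \tau M\norm{g} \le \varepsilon\norm{v}/6$.
	Thus $\norm{h} \le \frac23 \varepsilon\norm{v} \le \varepsilon\norm{z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
	``(i) $\Rightarrow$ (ii)''
	Take $K = S$.

	``(ii) $\Rightarrow$ (iii)''
	For $f \in E_+$ and $t_k \in [t,2t]$ we have
	\begin{align*}
		0 \le S(t_k)f \le K(t)f + \int_t^{2t} \modulus{K'(r)f} \dx r.
	\end{align*}
	The right hand side does not depend on $k$, and its norm is at most a fixed multiple of $\norm{f}$.
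	The same argument applies to the adjoints.

	``(iii) $\Rightarrow$ (i)''
	The first inequality in (iii) shows that $M := \sup_t \norm{S(t)}$ is finite.
	Let $A$ be the generator of $S$.
	Using (iii) only for $t = 2\pi$, we will find $\delta,\varepsilon \in (0,1]$, depending only on $D$ and $E$, such that no non-zero vector satisfies \eqref{eq:approx} with $\tau = 4\pi$.
	Applied to the semigroups $S(\cdot/s)$ for $s>0$, which have the generators $A/s$, this gives \eqref{eq:resolvent} and hence (i).

	Suppose that \eqref{eq:approx} has a non-zero solution, and take $y,z,h$ from Lemma~\ref{lem:bumps}.
	Fix $\varphi$. By \ref{lem:bumps:move}, for every $\psi$ there is $t \in [2\pi,4\pi]$ with $y(\psi) \le S(t)y(\varphi) + h$.
	So \ref{lem:bumps:sup} and the first inequality in (iii) yield
	\begin{align}
		\label{eq:large}
		\norm{z} \le D\norm{y(\varphi)} + \varepsilon\norm{z} \qquad \text{for all } \varphi \in \bbR.
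	\end{align}

	Next let $f_1,\dots,f_n \in E_+$ and $t_1,\dots,t_n \in [2\pi,4\pi]$. For $f^* \in E^*_+$ we have
	\begin{align*}
		\Big\langle f^*, \sum_k S(t_k)f_k \Big\rangle \le \Big\langle \sup_k S(t_k)^*f^*, \sum_k f_k \Big\rangle.
	\end{align*}
	Thus the second inequality in (iii) implies $\norm{\sum_k S(t_k)f_k} \le D\norm{\sum_k f_k}$.
	We average the inequality $y(0) \le S(t)y(-t) + h$ over $t \in [2\pi,4\pi]$ and apply this estimate to the Riemann sums.
	Together with \ref{lem:bumps:thin} this gives
	\begin{align*}
		\norm{y(0)} \le \Big(\frac{D\delta}{\pi} + \varepsilon\Big)\norm{z}.
	\end{align*}
	By \eqref{eq:large} we conclude that $1 \le D^2\delta/\pi + (D+1)\varepsilon$.
	This is false for $\delta = 1/D^2$ and $\varepsilon = 1/(4D)$.

	If $E$ satisfies a lower $q$-estimate with constant $c$, we can argue without the adjoints.
	Choose an integer $m \ge 4$ with $Dc\,m^{-1/q} < 1/2$, and take $\delta = \pi/m$ and $\varepsilon = 1/2$.
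	By \ref{lem:bumps:thin} the vectors $y(2\pi k/m)$, $1 \le k \le m$, are pairwise disjoint, so their sum is at most $z$.
	One of them therefore has norm at most $c\,m^{-1/q}\norm{z}$, which contradicts \eqref{eq:large}.

	In the version for $t \in (0,t_0]$, the first two implications are proved in the same way, with $t_0$ halved in the second one.
	For the third one we replace $S(t)$ by a bounded semigroup $e^{-\omega t}S(t)$ with $\omega \ge 0$, which preserves (iii).
	The argument above then gives \eqref{eq:resolvent} for all $s \ge 2\pi/t_0$, so $S$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
	The hypotheses are invariant under the change of time $t \mapsto t/s$, so it suffices to prove \eqref{eq:resolvent} for $s=1$ and $N = 6200\,M^3L^2$.
	Note that $L \ge 1$, since $\norm{S(t)} \le L$ for all $t>0$.
	Take $\tau = 6\pi$, $\delta = 1/(3L)$ and $\varepsilon = 1/2$.
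	The factor in \eqref{eq:approx} is then $1/(1944\,\pi M^3L^2)$, and $1944\,\pi < 6200$.
	So we need only show that \eqref{eq:approx} has no non-zero solution.

	Assume the contrary and take $y,z,h$ from Lemma~\ref{lem:bumps}.
	For $\varphi,\psi \in [0,2\pi]$, property~\ref{lem:bumps:move} gives $y(\varphi) \le K(2\pi+\varphi+\psi)\,y(-\psi) + h$.
	Hence $y(\varphi) \le F(\varphi) + h$, where
	\begin{align*}
		F(\varphi) := \frac{1}{2\pi}\int_0^{2\pi} K(2\pi+\varphi+\psi)\,y(-\psi) \dx\psi.
	\end{align*}
	By \ref{lem:bumps:sup} it follows that
	\begin{align}
		\label{eq:zF}
		z \le \modulus{F(0)} + \int_0^{2\pi} \modulus{F'(\varphi)} \dx\varphi + h.
	\end{align}
	The function $Y(r) := \frac{1}{2\pi}\int_r^{2\pi} y(-\psi) \dx\psi$ satisfies $0 \le Y(r) \le \delta z/\pi$ on $[0,2\pi]$ by \ref{lem:bumps:thin}.
	For $j = 0,1$, integration by parts yields
	\begin{align*}
		F^{(j)}(\varphi) = K^{(j)}(2\pi+\varphi)\,Y(0) + \int_0^{2\pi} K^{(j+1)}(2\pi+\varphi+r)\,Y(r) \dx r.
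	\end{align*}
	So $\lVert F^{(j)}(\varphi) \rVert \le 2L(2\pi)^{-j}\,\delta\norm{z}/\pi$.
	Now \eqref{eq:zF} gives
	\begin{align*}
		1 \le \frac{4L\delta}{\pi} + \varepsilon = \frac{4}{3\pi} + \frac12 < 1,
	\end{align*}
	a contradiction.
\end{proof}

Our first application concerns kernel bounds.
By a theorem of Ouhabaz \cite{Ouhabaz}, Gaussian upper bounds carry the analyticity of a self-adjoint semigroup from $L^2$ to $L^p$.
For positive semigroups, no information on $L^2$ is needed.

\begin{corollary}
	\label{cor:gauss}
	Let $\Omega \subseteq \bbR^d$ be open, let $1 \le p < \infty$, and let $G$ be the heat semigroup on $L^p(\bbR^d)$.
	Let $S$ be a positive $C_0$-semigroup on $L^p(\Omega)$ and let $b,C>0$.
	If $S(t)f \le C\,G(bt)f$ on $\Omega$ for all $t \in (0,1]$ and all $f \ge 0$ (extended by zero), then $S$ is analytic.
\end{corollary}

\begin{proof}
	Apply Theorem~\ref{thm:char} with $K(t)f := C\,(G(bt)f)|_\Omega$.
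\end{proof}

For the other two applications, recall that a power bounded operator $T$ is a \emph{Ritt operator} if $\sup_n n\norm{T^{n+1}-T^n} < \infty$.
This holds if and only if $\spec(T) \subseteq \bbD \cup \{1\}$ and the semigroup $(e^{t(T-\id)})_{t \ge 0}$ is bounded analytic; see \cite[Section~2]{BGT} and the references there.

\begin{corollary}
	\label{cor:ritt}
	Let $T$ be a positive Ritt operator on a complex Banach lattice, let $C \ge 1$, and let $S$ be an operator with $\modulus{S^nx} \le C\,T^n\modulus{x}$ for all $n \ge 1$ and all $x$.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item If $S$ is positive, then $S^d$ is a Ritt operator for $d = \operatorname{lcm}\{1,\dots,\lfloor C \rfloor\}$. In particular, $S$ itself is a Ritt operator if $C<2$.
		\item If $S$ is real and $C<2$, then $S^2$ is a Ritt operator.
	\end{enumerate}
\end{corollary}

\begin{proof}
	Put $d := 2$ in case (b). Lemma~\ref{lem:peripheral} shows that $\spec(S^d) \subseteq \bbD \cup \{1\}$.
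	The operator $T^d$ is a Ritt operator, and the exponential series gives
	$\lvert e^{t(S^d-\id)}x \rvert \le C e^{t(T^d-\id)}\modulus{x}$.
	By Theorem~\ref{thm:dom}, $S^d - \id$ generates a bounded analytic semigroup.
\end{proof}

Direct sums of the permutation matrices mentioned before Lemma~\ref{lem:peripheral} show that $d$ cannot be decreased in~(a).

Le~Merdy and Xu \cite{LeMerdyXu} describe it as a well-known question to determine which positive contractions on $L^p$ satisfy a maximal inequality for their powers.
Extending Stein's theorem \cite{Stein}, they proved the following for $1<p<\infty$:
positive Ritt contractions on $L^p$ satisfy the inequality in part (b) below, and bounded analytic semigroups of positive contractions on $L^p$ satisfy the one in part (a).
Sufficient conditions which allow a finite peripheral spectrum are given in \cite{PalaiRay}.
For convolution powers on $\bbZ$, the failure of pointwise convergence in the absence of a Ritt-type spectral condition was studied by Losert \cite{Losert}.
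Theorem~\ref{thm:char} gives a complete answer to the question.

\begin{corollary}
	\label{cor:maximal}
	Let $1<p<\infty$ and let $L^p$ be taken over a $\sigma$-finite measure space.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item A $C_0$-semigroup $S$ of positive contractions on $L^p$ satisfies an estimate
		\[
			\Big\lVert \sup_{t>0} \modulus{S(t)f} \Big\rVert_p \le D\norm{f}_p \qquad (f \in L^p)
		\]
		if and only if it is bounded analytic.

		\item A positive contraction $S$ on $L^p$ satisfies an estimate
		\[
			\Big\lVert \sup_{n \ge 0} \modulus{S^nf} \Big\rVert_p \le D\norm{f}_p \qquad (f \in L^p)
		\]
		if and only if $S^d$ is a Ritt operator for some $d \ge 1$.
	\end{enumerate}
\end{corollary}

\begin{proof}
	``$\Leftarrow$''
	This is the result of \cite{LeMerdyXu}. In (b) it is applied to the operator $S^d$ and the functions $f, Sf, \dots, S^{d-1}f$.

	``$\Rightarrow$''
	Part (a) follows from Theorem~\ref{thm:char}.
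	In (b) we have $e^{t(S^d-\id)}f \le \sup_n S^nf$ for all $f \ge 0$, $t>0$ and $d \ge 1$.
	So $S^d - \id$ generates a bounded analytic semigroup for every $d$, again by Theorem~\ref{thm:char}.
	For $d=1$ this implies that there is $\eta \in (0,\pi)$ with $e^{\iu\varphi} \notin \spec(S)$ for $0 < \modulus{\varphi} < \eta$.
	By Proposition~\ref{prop:lotz}, every unimodular spectral value of $S$ is then a root of unity of order at most $2\pi/\eta$.
	Hence $\spec(S^d) \subseteq \bbD \cup \{1\}$ for some $d$, and this power is a Ritt operator.
\end{proof}

The remaining examples mark the limits of the three theorems.

\begin{examples}
	\label{exas:hyp}
	The hypotheses of Theorems~\ref{thm:dom} and~\ref{thm:char} cannot be relaxed in the following ways.
	\begin{enumerate}[label=(\alph*)]
		\item\label{exas:hyp:two}
		\emph{Theorem~\ref{thm:dom}(b) fails for $C=2$:}
		Let $S(t)$ and $T(t)$ act on the $n$-th component of $\ell^2(\bbN;\bbC^2)$ by the matrices
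		\begin{align*}
			e^{-t}
			\begin{pmatrix} \cos nt & -\sin nt \\ \sin nt & \cos nt \end{pmatrix}
			\qquad \text{and} \qquad
			\frac12
			\begin{pmatrix} 1+a & 1-a \\ 1-a & 1+a \end{pmatrix},
		\end{align*}
		respectively, where $a := e^{-4n^2t}$.
		Then $T$ is a positive self-adjoint contraction semigroup, so it is bounded analytic.
		The real semigroup $S$ is not analytic, since its generator has the eigenvalues $-1 \pm \iu n$.

		We have $1 - a \ge 4n^2t/(1+4n^2t)$.
		The right hand side is at least $nt$ if $t \le 1/(2n)$, and it is at least $1/(1+t) \ge e^{-t}$ if $t \ge 1/(2n)$.
		So $e^{-t}\modulus{\sin nt} \le 1-a$, and \eqref{eq:dom} holds with $C=2$.

		\item
		\emph{On general lattices, both inequalities in Theorem~\ref{thm:char}(iii) are needed:}
		The translation semigroup on $\bbR/2\pi\bbZ$ satisfies the first one on the space of continuous functions and the second one on $L^1$.
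		It is analytic on neither space.
	\end{enumerate}
\end{examples}

\begin{examples}
	\label{exas:angle}
	The angle of $S$ can be very small although $T$ has the angle $\pi/2$.
	\begin{enumerate}[label=(\alph*)]
		\item\label{exas:angle:square}
		\emph{The exponent of $L$ in Theorem~\ref{thm:quant} is optimal:}
		Fix $\eta \in (0,1]$, and let $S$ and $T$ be the positive contraction semigroups on $L^2(\bbR/2\pi\bbZ)$ with the Fourier multipliers $e^{-t(\eta k^2 + \iu k)}$ and $e^{-t(\eta k^2 + \modulus{k})}$.
		Their convolution kernels are the periodizations of $g_t(\cdot - t)$ and $g_t * p_t$, where
		\begin{align*}
			g_t(\xi) := \frac{e^{-\xi^2/(4\eta t)}}{\sqrt{4\pi\eta t}}
			\qquad \text{and} \qquad
			p_t(\xi) := \frac{t}{\pi(t^2+\xi^2)}.
		\end{align*}
		We claim that $S(t) \le C\,T(t)$ with $C := 11/\sqrt{\eta}$.

		First let $0 < t \le 1$. For $\modulus{r} \le \sqrt{\eta}\,t$ we have
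		\begin{align*}
			p_t(t+r) \ge \frac{1}{5\pi t}
			\qquad \text{and} \qquad
			g_t(\xi - r) + g_t(\xi + r) \ge 2e^{-1/4}g_t(\xi).
		\end{align*}
		Integration over these $r$ gives
		\begin{align*}
			(g_t * p_t)(\xi + t) \ge \frac{2e^{-1/4}\sqrt{\eta}}{5\pi}\, g_t(\xi) \ge \frac{g_t(\xi)}{C}.
		\end{align*}
		Now let $t \ge 1$ and use the normalized Haar measure.
		The kernel of $S(t)$ is at most $\sum_k e^{-\eta k^2} \le 3/\sqrt{\eta}$.
		The kernel of $T(t)$ is at least the minimum $\tanh(t/2) > 1/3$ of the periodic Poisson kernel.
		This proves the claim.

		Since $T$ is self-adjoint and contractive, $t^j \lVert T^{(j)}(t) \rVert \le 1$ for $j \le 2$.
		So Theorem~\ref{thm:quant} applies with $K = C\,T$, $M=1$ and $L=C$.
		But the generator $A$ of $S$ has the eigenvalue $\iu - \eta$.
		Hence $\norm{\Res(\iu,A)} \ge L^2/121$, and the angle of bounded analyticity of $S$ is at most $\arctan\eta \le 121/C^2$.

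		\item\label{exas:angle:none}
		\emph{Even for $C=1$, the angle of $S$ can be arbitrarily small:}
		For $n \ge 2$ define operators $0 \le P \le Q$ on $\bbC^n$ by
		\begin{align*}
			(Qf)(j) &:= \tfrac1n f(1) + \big(1-\tfrac1n\big) f\big(\min\{j+1,n\}\big), \\
			(Pf)(j) &:=
			\begin{cases}
				\big(1-\frac1n\big) f(j+1) & \text{if } j<n, \\
				\frac1n f(1) & \text{if } j=n.
			\end{cases}
		\end{align*}
		Then $S(t) := e^{t(P-\id)}$ and $T(t) := e^{t(Q-\id)}$ satisfy $0 \le S(t) \le T(t)$.
		The operator $Q$ fixes the constants and is nilpotent modulo the constants.
		So $Q-\id$ has the simple eigenvalue $0$, its only other eigenvalue is $-1$, and $T$ is bounded analytic of angle $\pi/2$.

		The weighted cyclic shift $P$ has the eigenvalues $\rho_n e^{2\pi\iu k/n}$, where $\rho_n^n = \frac1n(1-\frac1n)^{n-1}$, and $\rho_n \to 1$ as $n \to \infty$.
		Thus, for each $\varphi \in (0,\pi)$, suitable eigenvalues of $P - \id$ converge to $e^{\iu\varphi}-1$, which has the argument $(\pi+\varphi)/2$.
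		So the angle of bounded analyticity of $S$ tends to $0$ as $n \to \infty$.
	\end{enumerate}
	In both examples we can pass to the $\ell^2$-sums $\bigoplus_{k \ge 1} S(kt)$ and $\bigoplus_{k \ge 1} T(kt)$, as in \cite[Examples~8]{Glueck}.
	This gives the same conclusions for the angle of analyticity.
\end{examples}

\begin{remark}
	Two quantitative points are not settled here.
	We have not determined the best power of $M$ in Theorem~\ref{thm:quant}, and the proof of Theorem~\ref{thm:dom}(b) gives no explicit angle.
\end{remark}

\end{document}
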